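\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\operatorname{c}}
\newcommand{\sco}{\operatorname{sc}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Ap}{\operatorname{Ap}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\SP}{\#\mathrm{P}}
\newcommand{\FP}{\mathrm{FP}}

\title[Universality of simultaneous core partitions]{Universality of simultaneous core partitions and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we show that simultaneous core partitions with a bounded number of moduli can simulate any polynomial-time counting machine. As an application, we find an absolute constant $k$ such that the number of $(t_1,\dots,t_k)$-cores, the number of self-conjugate ones, and the average size of a $(t_1,\dots,t_k)$-core are all $\SP_1$-hard. Thus the formulas of Anderson, Ford--Mai--Sze, and Armstrong--Johnson have no efficiently computable extensions to $k$ moduli unless $\mathrm{EXP}=\mathrm{NEXP}$. We also prove an unconditional lower bound for computing the two counts modulo an odd prime.
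\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to decide whether simultaneous core partitions can be counted by a formula for arbitrary moduli. Formulas for special families have been found by many authors (for example, see \cite{Anderson,BNY,CHNS,CHS,FMS,Wang} and the survey \cite{CKNS}). We prove that the general problem is as hard as any problem of its kind, even when the number of moduli is fixed.

A partition is a \emph{$(t_1,\dots,t_k)$-core} if none of the positive integers $t_1,\dots,t_k$, called the \emph{moduli}, is among its hook lengths. We allow repeated moduli and always assume that $\gcd(t_1,\dots,t_k)=1$, so that there are finitely many such partitions. Let $\co(t_1,\dots,t_k)$ be their number, $\sco(t_1,\dots,t_k)$ the number of self-conjugate ones, and $\av(t_1,\dots,t_k)$ their average size.

Valiant's class $\SP_1$ \cite{Valiant} consists of the functions $g$ such that $g(n)$ is the number of accepting computations of a nondeterministic polynomial-time Turing machine on the input $1^n$. It contains the counting sequence of every family of objects that can be recognized in polynomial time, such as Latin squares, polyominoes, and self-avoiding walks. A function is \emph{$\SP_1$-hard} if every $g\in\SP_1$ can be computed in time $n^{O(1)}$ from its values at arguments that are at most $n^{O(1)}$.

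The following universality theorem is our main result.

\begin{thm}\label{thm:main}
There is an absolute constant $k$ with the following property. For every $g\in\SP_1$, there are polynomials $t_1,\dots,t_k\in\Z[n,j]$ and $d\in\Z[n]$ such that, for all positive integers $n$ and $j$,
\begin{equation}\label{eq:main}
\begin{aligned}
\sco(t_1,\dots,t_{k-1})-\sco(t_1,\dots,t_k)&=Z(j),\\
\co(t_1,\dots,t_{k-1})-\co(t_1,\dots,t_k)&=Z(j)^2,
\end{aligned}
\end{equation}
where $Z=Z_n$ is a polynomial of degree $n^{O(1)}$ whose constant term is $\pm2^{d(n)}g(n)$.
\end{thm}

Following Wilf \cite{Wilf} (see also \cite{Pak}), we ask of a formula only that it can be evaluated in time polynomial in $t:=\max(t_1,\dots,t_k)$. This covers product formulas, binomial sums with a bounded number of indices, and determinants and Pfaffians of polynomial size.

\begin{thm}\label{thm:hard}
For every sufficiently large fixed $k$, each of the functions $\co$, $\sco$, and $\av$ of $k$ moduli is $\SP_1$-hard. Each of them can be computed in time $t^{O(1)}$ if and only if $\SP_1\subseteq\FP$, that is, every $g\in\SP_1$ can be computed in time $n^{O(1)}$.
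\end{thm}

The inclusion $\SP_1\subseteq\FP$ is believed to be false. It implies $\mathrm{E}=\mathrm{NE}$ \cite{Book}, hence $\mathrm{EXP}=\mathrm{NEXP}$, and further consequences are given in \cite{GOR}. The next theorem needs no hypothesis.

\begin{thm}\label{thm:uncond}
There are absolute constants $k$ and $\varepsilon>0$ such that, for any odd prime $p$, no Turing machine computes $\co(t_1,\dots,t_k)$ modulo $p$ in time $O(t^{\varepsilon})$, where the moduli are given in binary. The same holds for $\sco$.
\end{thm}

For two moduli, Anderson \cite{Anderson} and Ford, Mai, and Sze \cite{FMS} showed that
\[
\co(t_1,t_2)=\frac{1}{t_1+t_2}\binom{t_1+t_2}{t_1}
\quad\text{and}\quad
\sco(t_1,t_2)=\binom{\lfloor t_1/2\rfloor+\lfloor t_2/2\rfloor}{\lfloor t_1/2\rfloor},
\]
and Johnson \cite{Johnson} proved Armstrong's conjecture \cite{AHJ} that $\av(t_1,t_2)=(t_1+t_2+1)(t_1-1)(t_2-1)/24$. Moduli in arithmetic progression were treated by Wang \cite{Wang}, Baek, Nam, and Yu \cite{BNY}, and Cho, Huh, and Sohn \cite{CHS}. For general moduli including a coprime pair, \cite{BNY} expresses $\co$ as a number of lattice points in a polytope whose dimension grows with the moduli. By Theorem~\ref{thm:hard}, this expression cannot be made efficient unless $\SP_1\subseteq\FP$. Cho, Huh, Nam, and Sohn \cite{CHNS} used Motzkin paths to count ordinary and self-conjugate cores with one modulus and a given number of corners. Summing over the number of corners shows that these refined counts also become $\SP_1$-hard for $k$ moduli. We should mention that our constant $k$ is effective but very large, and we do not determine its least value.

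The closest result in spirit is due to Garrabrant and Pak \cite{GP}, who encoded computations in the parity of a difference of two numbers of pattern-avoiding permutations. Another $\SP_1$-hard problem, counting the models of a fixed sentence, is given in \cite{BVGS}. In both cases the machine is built into the definition of the problem, whereas here it has to be recovered from $k$ integers. Simultaneous cores are the order ideals of the poset of gaps of a numerical semigroup, and counting the order ideals of an arbitrary poset is $\SP$-complete \cite{PB}. However, posets of gaps are very special. Their order is invariant under translation, and for fixed $k$ their cardinality can be found in time $(\log t)^{O(1)}$ \cite{BW}.

In Section~\ref{sec:construction}, we construct moduli that encode a given graph. Prescribing the longest possible hook breaks the translation invariance and leaves a poset that we can design. This poset has many unwanted elements, and we cancel them by the reciprocity theorem for order polynomials. In Section~\ref{sec:complexity}, we encode computations by graphs and prove the three theorems. We also show that $\co$ and $\sco$ are $\SP$-complete when $k$ is not fixed.

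\section{Construction}\label{sec:construction}

A \emph{block graph} $G$ is given by a simple graph on $\{1,\dots,T\}$, called its \emph{frame}, an integer $r_i\ge0$ for each vertex $i$ of the frame, and an integer $\kappa_e$ with $0\le\kappa_e\le r_i+r_{i'}$ for each edge $e=\{i,i'\}$. The vertices of $G$ are the pairs $(i,x)$ with $0\le x\le r_i$. Two vertices $(i,x)$ and $(i',x')$ are adjacent if $e=\{i,i'\}$ is an edge of the frame and $x+x'=\kappa_e$. Throughout, the frame is bipartite and $T\ge2$. We set
\[
\vc(G):=\sum_{S}(-2)^{|S|},
\]
where $S$ runs over the vertex covers of $G$, that is, the sets of vertices that meet every edge. In this section, we prove the following.

\begin{thm}\label{thm:graph}
Let $G$ be a block graph and let $a\ge\max(2,2r_1,\dots,2r_T)$ be an integer. There are $k\le127T^3$ integer polynomials $t_1,\dots,t_k$ in $a$, $j$, the $r_i$, and the $\kappa_e$, depending only on the frame, such that \eqref{eq:main} holds for all $j\ge1$. Here $Z$ is a polynomial of degree $O(Ta^4)$ with $Z(0)=\pm\vc(G)$.
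\end{thm}

\subsection{Cores and numerical semigroups}\label{sec:prelim}

Let $\N=\{0,1,2,\dots\}$. A \emph{numerical semigroup} $\Lambda$ is a submonoid of $\N$ with finite complement, and its \emph{Frobenius number} $F(\Lambda)$ is the largest integer not in $\Lambda$. We order $\Z$ and its subsets by letting $x\preceq y$ if $y-x\in\Lambda$. An \emph{order ideal} of a poset is a downward closed subset. An \emph{ideal of $\Lambda$} is a non-empty set $E\subseteq\Z$, bounded below, such that $E+\Lambda\subseteq E$. It is \emph{generated} by $Y$ if $E=Y+\Lambda$.

For a partition $\la$, let $\beta(\la)$ be the set of hook lengths in its first column and let $E(\la):=\N\setminus\beta(\la)$. We recall some standard facts (see \cite{JK,CHK}). The map $\la\mapsto E(\la)$ is a bijection onto the cofinite subsets of $\N$ containing $0$. The hook lengths of $\la$ are the positive differences $h-x$ with $h\in\beta(\la)$ and $x\in E(\la)$. If $h=\max\beta(\la)$, then the conjugate of $\la$ corresponds to $\{x\in\Z:h-x\notin E(\la)\}$.

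Hence, if $\Gamma=\langle t_1,\dots,t_{k-1}\rangle$ is the semigroup generated by the moduli, then $\la$ is a $(t_1,\dots,t_{k-1})$-core if and only if $E(\la)$ is an ideal of $\Gamma$. We call such $\la$ a \emph{$\Gamma$-core} and write $\co(\Gamma)$ for their number. For $t_k=F(\Gamma)$, the differences in \eqref{eq:main} count the $\Gamma$-cores with a hook of length $F(\Gamma)$. We describe them by the \emph{void poset}
\[
V(\Gamma):=\{x\in\Z: x\notin\Gamma \text{ and } F(\Gamma)-x\notin\Gamma\}
\]
of Chen, Kaplan, Lawson, O'Neill, and Singhal \cite{CKLOS}. The first part of the next lemma is essentially theirs.

\begin{lem}\label{lem:void}
Let $\Gamma\ne\N$ and $F=F(\Gamma)$. The map $\la\mapsto I:=\beta(\la)\cap V(\Gamma)$ is a bijection from the $\Gamma$-cores with a hook of length $F$ to the order ideals of $V(\Gamma)$. Moreover, $\la$ is self-conjugate if and only if $x\in I\Leftrightarrow F-x\notin I$ for all $x\in V(\Gamma)$.
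\end{lem}

\begin{proof}
For a $\Gamma$-core $\la$, the set $E=E(\la)$ contains $\Gamma$. Thus $\la$ has a hook of length $F$ if and only if $F\notin E$. As $E$ is an ideal, this means that $E$ is contained in the ideal $\{x:F-x\notin\Gamma\}=\Gamma\cup V(\Gamma)$. A set $\Gamma\cup(V(\Gamma)\setminus I)$ is an ideal of $\Gamma$ exactly when $I$ is an order ideal of $V(\Gamma)$. The last statement follows since $\max\beta(\la)=F$.
\end{proof}

\begin{ex}
For $\Gamma=\langle3,7,8\rangle$, we have $F=5$ and $V(\Gamma)$ is the chain $1\prec4$. The order ideals $\emptyset$, $\{1\}$, and $\{1,4\}$ give the partitions $(4,2)$, $(3,1,1)$, and $(2,2,1,1)$.
\end{ex}

We say that $\Lambda$ is \emph{symmetric} if $x\in\Lambda\Leftrightarrow F(\Lambda)-x\notin\Lambda$ for all $x\in\Z$. In this case, each ideal $E$ has the dual ideal
\[
E^*:=\{x:F(\Lambda)-x\notin E\}=\{x:x+E\subseteq\Lambda\},
\]
and $(y+\Lambda)^*=-y+\Lambda$. For a positive $p\in\Lambda$, the \emph{Ap\'ery set} $\Ap(\Lambda,p):=\Lambda\setminus(p+\Lambda)$ consists of the least element of $\Lambda$ in each residue class modulo $p$. It is an order ideal of $\Lambda$, and its largest number is $F(\Lambda)+p$. It has a greatest element for $\preceq$ if and only if $\Lambda$ is symmetric \cite[Chapter 4]{RG}. The following gluing construction is also well known \cite{RG}.

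\begin{lem}\label{lem:glue}
Let $A$ and $B$ be numerical semigroups, let $p\in A$ and $q\in B$ be positive and coprime, and let $\Lambda=qA+pB$.
\begin{enumerate}
\item[(a)] For $x\in\Z$ and $y\in\Ap(B,q)$, we have $qx+py\in\Lambda$ if and only if $x\in A$.
\item[(b)] The map $(x,y)\mapsto qx+py$ is a poset isomorphism from $\Ap(A,p)\times\Ap(B,q)$ to $\Ap(\Lambda,pq)$.
\item[(c)] We have $F(\Lambda)=qF(A)+pF(B)+pq$. If $A$ and $B$ are symmetric, then so is $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements of $\Lambda$ are the numbers $qx+py+ipq$ with $x\in\Ap(A,p)$, $y\in\Ap(B,q)$, and $i\ge0$. The $pq$ numbers $qx+py$ are distinct modulo $pq$. This proves (a) and shows that the map in (b) is an order-preserving bijection. Suppose that $qx+py\preceq qx'+py'$ in $\Ap(\Lambda,pq)$. The difference also lies in this Ap\'ery set, say $qx''+py''$. Then $x+x''\equiv x'\pmod p$, so $x+x''\ge x'$, and similarly $y+y''\ge y'$. Both must be equalities, which proves (b). Part (c) follows from (b).
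\end{proof}

Taking $A=B=\N$, we see that every numerical semigroup with two generators is symmetric.

\subsection{Semigroup $\Gamma$}\label{sec:Gamma}

We now join several posets into one void poset. The construction can be viewed as a version of the numerical duplication of D'Anna and Strazzanti \cite{DS} with many residue classes in place of two.

Fix a frame and a symmetric numerical semigroup $\Lambda\ne\N$, and put $f=F(\Lambda)$. Suppose that we are given ideals $L\subseteq U_i\subseteq\Lambda$ for $1\le i\le T$ and a number $\sigma_e\in\N$ for each edge $e$, such that
\begin{equation}\label{eq:hyp}
\sigma_e\notin L+U_i\qquad\text{for both endpoints $i$ of $e$.}
\end{equation}
Let $P_i:=U_i\setminus L$, ordered by $\Lambda$. We call a tuple $(X_1,\dots,X_T)$ of order ideals $X_i\subseteq P_i$ \emph{admissible} if, for each edge $e=\{i,i'\}$ and all $x\in P_i$ and $y\in P_{i'}$ with $x+y\preceq\sigma_e$, we have $x\in X_i$ or $y\in X_{i'}$.

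Let $b=3T^3$ and $m=14b$. For a residue $\rho\in\{0,\dots,m-1\}$, write $\overline{\rho}=m-1-\rho$. For a vertex $i$ and an edge $e=\{i,i'\}$, set
\[
v_i:=b+2Ti^2+i\qquad\text{and}\qquad v_e:=m-1-v_i-v_{i'}.
\]
We call the residues $v_i$ and $v_e$ \emph{low}. The sum $v_i+v_{i'}$ determines $i+i'$ and $i^2+i'^2$, and hence the multiset $\{i,i'\}$. Since $b<v_i\le2b$, the residues listed in Table~\ref{table} are all distinct.

\begin{lem}\label{lem:triple}
If three low residues, not necessarily distinct, have sum $-1$ modulo $m$, then they are $v_i$, $v_{i'}$, and $v_e$ for an edge $e=\{i,i'\}$.
\end{lem}

\begin{proof}
Suppose that $q$ of them have the form $v_e$. Then $m$ divides $1-q+\Sigma_1-\Sigma_2$, where $\Sigma_1$ and $\Sigma_2$ are sums of $3-q$ and $2q$ numbers $v_i$, respectively. For $q=0,2,3$, the absolute value of this number is positive and at most $12b+2<m$. Hence $q=1$ and $\Sigma_1=\Sigma_2$, and the claim follows.
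\end{proof}

To each residue $\rho$ we assign a \emph{level} $\lev(\rho)$ and an ideal $I_\rho$ of $\Lambda$ as in Table~\ref{table}. Note that
\begin{equation}\label{eq:pair}
\lev(\rho)+\lev(\overline\rho)=6\qquad\text{and}\qquad I_\rho+I_{\overline\rho}\subseteq\Lambda .
\end{equation}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccccccc}
$\rho$ & $0$ & $v_i$ & $v_e$ & all others & $\overline{v_e}$ & $\overline{v_i}$ & $m-1$\\
\hline
$\lev(\rho)$ & $0$ & $2$ & $2$ & $3$ & $4$ & $4$ & $6$\\
$I_\rho$ & $\Lambda$ & $L$ & $f-\sigma_e+\Lambda$ & $\Lambda$ & $\sigma_e-f+\Lambda$ & $U_i^*$ & $\Lambda$
\end{tabular}
\medskip
\caption{The levels and the ideals}\label{table}
\end{table}

Choose an integer $M$ such that $\sigma_e\le M$ for all $e$ and $L$ contains every integer greater than $M$. Then $1\le f\le M$, and each $I_\rho$ contains all integers greater than $2M$ and none less than $-M$. For an integer $R\ge5M$, define
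\begin{equation}\label{eq:Gamma}
\pi_\rho(x):=\rho+m\bigl(R\lev(\rho)+x\bigr)\qquad\text{and}\qquad
\Gamma:=\bigcup_{\rho=0}^{m-1}\pi_\rho(I_\rho).
\end{equation}

\begin{lem}\label{lem:closed}
The set $\Gamma$ is a numerical semigroup with Frobenius number $F=\pi_{m-1}(f)$. It is generated by $m$ times the generators of $\Lambda$ together with the numbers $\pi_\rho(x)$, where $\rho\ne0$ and $x$ runs over a generating set of the ideal $I_\rho$.
\end{lem}

\begin{proof}
By the bounds on $I_\rho$, we have $0\in\Gamma\subseteq\N$, and $F$ is the largest integer not in $\Gamma$. The statement on generators is immediate once $\Gamma$ is closed under addition. So let $x\in I_\rho$ and $x'\in I_{\rho'}$, and write $\pi_\rho(x)+\pi_{\rho'}(x')=\pi_\tau(y)$. We must show that $y\in I_\tau$. This is clear if $\rho$ or $\rho'$ is $0$. If $\lev(\rho)+\lev(\rho')>\lev(\tau)$, then $y\ge R-2M>2M$, and we are done. Otherwise $\lev(\tau)\ge\lev(\rho)+\lev(\rho')\ge4$, which leaves two cases.

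\textbf{Case 1}. Let $\tau=m-1$. Then $\rho'=\overline\rho$ and $y=x+x'\in\Lambda$ by \eqref{eq:pair}.

\textbf{Case 2}. Let $\lev(\tau)=4$. Then $\rho$, $\rho'$, and $\overline\tau$ are low. By Lemma~\ref{lem:triple}, they are $v_i$, $v_{i'}$, and $v_e$ in some order for an edge $e=\{i,i'\}$. Their sum is exactly $m-1$, so $y=x+x'$. If $\overline\tau=v_e$, then $y\in L+L$, so $\sigma_e-y\notin\Lambda$ by \eqref{eq:hyp}. Since $\Lambda$ is symmetric, $y\in\sigma_e-f+\Lambda$. If, say, $\overline\tau=v_i$, then $y\in f-\sigma_e+L$, so $f-y\notin U_i$ by \eqref{eq:hyp}. Thus $y\in U_i^*$.
\end{proof}

\begin{prop}\label{prop:count}
Let $Z$ be the number of admissible tuples. There are exactly $Z^2$ $\Gamma$-cores with a hook of length $F$, and exactly $Z$ of them are self-conjugate.
\end{prop}

\begin{proof}
Since $F-\pi_\rho(x)=\pi_{\overline\rho}(f-x)$, we have $\pi_\rho(x)\in V(\Gamma)$ if and only if $x\in I_{\overline\rho}^*\setminus I_\rho$. By Table~\ref{table}, $V(\Gamma)$ consists of the numbers
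\[
\pi_{v_i}(x)\qquad\text{and}\qquad F-\pi_{v_i}(x)\qquad(1\le i\le T,\ x\in P_i).
\]
The numbers of the first kind are smaller than those of the second kind.

Two numbers of the same kind differ by less than $m(M+1)$, while every element of $\Gamma$ not divisible by $m$ is at least $m(2R-M)$. Hence the numbers of the first kind form the disjoint union of the posets $P_i$, and those of the second kind form the disjoint union of their duals.

Next, for $x\in P_i$ and $y\in P_{i'}$, we have
\[
F-\pi_{v_{i'}}(y)-\pi_{v_i}(x)=\rho+m(2R+f-x-y),\qquad\text{where }\rho=m-1-v_i-v_{i'}\ne0.
\]
Since $2R+f<3R-M$, this number can lie in $\Gamma$ only if $\rho$ is low. By Lemma~\ref{lem:triple}, this means that $e=\{i,i'\}$ is an edge and $\rho=v_e$. In that case, the number lies in $\Gamma$ if and only if $\sigma_e-x-y\in\Lambda$.

For $I\subseteq V(\Gamma)$, put $X_i=\{x\in P_i:\pi_{v_i}(x)\in I\}$ and $Y_i=\{y\in P_i:F-\pi_{v_i}(y)\notin I\}$. By the above, $I$ is an order ideal if and only if all $X_i$ and $Y_i$ are order ideals and
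\[
x\in X_i\ \text{ or }\ y\in Y_{i'}\qquad\text{whenever } x\in P_i,\ y\in P_{i'},\ x+y\preceq\sigma_e,
\]
for both orientations $(i,i')$ of each edge $e$. By Lemma~\ref{lem:void}, the self-conjugate cores are those with $X_i=Y_i$ for all $i$, so there are $Z$ of them. In general, exchange $X_i$ and $Y_i$ for all $i$ in one class of the bipartition of the frame. The conditions then say that the two resulting tuples are admissible, so there are $Z^2$ order ideals.
\end{proof}

\subsection{Semigroup $\Lambda$}\label{sec:Lambda}

To encode a block graph, we need $P_i$ to have $r_i+1$ equally spaced minimal elements. At the same time, $\Lambda$, $L$, and $U_i^*$ must have a bounded number of generators. The following semigroup makes this possible. For $a\ge2$, put $w=2a+2$ and $s=a(w+1)$, and let
\[
A:=(2a+3)\langle a,a+1\rangle+(2a+1)\langle a+1,a+2\rangle=\langle s,\ s+1,\ s+w,\ s+w+1\rangle .
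\]
It is symmetric by Lemma~\ref{lem:glue}, and $F(A)<s^2$. For $0\le r\le a/2$, let
\[
W_r:=\{x\in A:x+rw\in A\}.
\]

\begin{lem}\label{lem:flat}
The elements of $W_r$ less than $(r+1)s$ are exactly $rs,rs+1,\dots,rs+r$.
\end{lem}

\begin{proof}
The elements of $A$ are the numbers $us+p+qw$ with $0\le p,q\le u$. Thus the listed numbers lie in $W_r$. Conversely, let $x=us+p+qw\in W_r$ be less than $(r+1)s$, so that $u\le r$. Write $x+rw=u's+p'+q'w$ with $0\le p',q'\le u'$. Since $p+(q+r)w\le r+2rw<s$, we get $u'\le u$. Then $p'+q'w<s$ as well, so $u'=u$. As $p,p'<w$, it follows that $q+r=q'\le u\le r$. Hence $q=0$ and $u=r$.
\end{proof}

\begin{ex}
For $a=2$, we have $A=\langle14,15,20,21\rangle$ and $w=6$. The first elements of $W_1$ are $14,15,28$.
\end{ex}

Now let $G$ and $a$ be as in Theorem~\ref{thm:graph}. For $j\ge1$, set
\[
\theta:=2s^2+1,\qquad N:=2\theta j-1,\qquad B:=\langle2,N\rangle,\qquad\Lambda:=2NA+\theta B.
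\]
The numbers $\theta\in A$ and $2N\in B$ are coprime, so $\Lambda$ is a symmetric semigroup with six generators. We write $[x,h]:=2Nx+\theta h$. By Lemma~\ref{lem:glue}, $\Ap(B,2N)=\{2p+Nq:0\le p<N,\ 0\le q\le1\}$ is a product of two chains. Its elements that are not above $N+2$ form the order ideal
\[
H:=\{0,2,4,\dots,2N-2\}\cup\{N\}.
\]
This is the union of a chain with $N$ elements and a chain with two elements, which share only their minimum $0$. With $f=F(\Lambda)$, we define
\begin{align*}
L&:=\{2N\theta,\ [0,N+2]\}+\Lambda,\\
U_i&:=\{u\in\Lambda: u\not\preceq y_i\text{ and }u\not\preceq y_i'\},\\
\sigma_e&:=[(r_i+r_{i'})s+\kappa_e,\,0]\qquad\text{for }e=\{i,i'\},
\end{align*}
where $y_i=[F(A)-r_iw,\,2N-2]$ and $y_i'=[F(A)-r_iw,\,N]$. An integer lies outside $U_i$ if and only if it is below one of $f$, $y_i$, and $y_i'$. Thus $U_i^*$ is generated by $0$, $f-y_i$, and $f-y_i'$.

Let $Q_i:=W_{r_i}\cap\Ap(A,\theta)$, ordered by $A$. This poset does not depend on $j$. By Lemma~\ref{lem:flat}, the numbers $r_is+x$ with $0\le x\le r_i$ are minimal elements of $Q_i$. We call them \emph{marked} and identify $r_is+x$ with the vertex $(i,x)$ of $G$. The poset $Q_i$ may have other minimal elements.

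\begin{lem}\label{lem:data}
The above ideals and numbers have the following properties.
\begin{enumerate}
\item[(a)] We have $L\subseteq U_i$, and $(x,h)\mapsto[x,h]$ is a poset isomorphism from $Q_i\times H$ to $P_i$.
\item[(b)] Let $e=\{i,i'\}$, $u\in U_i$, and $u'\in U_{i'}$. Then $u+u'\preceq\sigma_e$ if and only if $u=[x,0]$ and $u'=[x',0]$ for marked elements $x\in Q_i$ and $x'\in Q_{i'}$ that are adjacent in $G$. In particular, \eqref{eq:hyp} holds.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem:glue}(b), $\Lambda\setminus L$ consists of the numbers $[x,h]$ with $x\in\Ap(A,\theta)$ and $h\in H$. It suffices to show that $\Lambda\setminus U_i$ consists of those with $x\notin W_{r_i}$. If $r_i=0$, then $y_i,y_i'\notin\Lambda$ by Lemma~\ref{lem:glue}(a), so $U_i=\Lambda$, and also $W_0=A$. If $r_i>0$, then $0<r_iw<s$, so $r_iw\notin A$ and $F(A)-r_iw\in\Ap(A,\theta)$. By Lemma~\ref{lem:glue}(b), the elements of $\Lambda$ below $y_i$ or $y_i'$ are the numbers $[x,h]$ with $x\in\Ap(A,\theta)$, $h\in H$, and $F(A)-r_iw-x\in A$. As $A$ is symmetric, the last condition says that $x\notin W_{r_i}$.

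(b) Since $(r_i+r_{i'})s+\kappa_e$ lies in $A$ and is less than $\theta$, we have $\sigma_e\in\Ap(\Lambda,2N\theta)$. Suppose that $\sigma_e=u+u'+u''$ with $u''\in\Lambda$. By Lemma~\ref{lem:glue}(b), the three summands are $[x,0]$, $[x',0]$, and $[x'',0]$ with $x,x',x''\in\Ap(A,\theta)$. By (a), $x\in Q_i$ and $x'\in Q_{i'}$. Then
\[
(x-r_is)+(x'-r_{i'}s)+x''=\kappa_e<s,
\]
and the three terms are non-negative by Lemma~\ref{lem:flat}. Hence $x''=0$, and by the same lemma $x$ and $x'$ are marked and adjacent. The converse is clear.
\end{proof}

\subsection{Reciprocity}\label{sec:reciprocity}

For a finite poset $D$, let $\Omega(D,N)$ be the number of order-reversing maps from $D$ to $\{1,\dots,N\}$. It is a polynomial in $N$ of degree $|D|$. Stanley's reciprocity theorem \cite[Section 3.15]{Stanley} says that $(-1)^{|D|}\Omega(D,-N)$ counts the strictly order-reversing maps. In particular,
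\begin{equation}\label{eq:rec}
\Omega(D,-1)=\begin{cases}(-1)^{|D|}&\text{if $D$ is an antichain},\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Apply Section~\ref{sec:Gamma} to the data of Section~\ref{sec:Lambda}, with $M=f+2N\theta$ and $R=5M$. Let $t_1,\dots,t_{k-1}$ be the generators of $\Gamma$ given by Lemma~\ref{lem:closed}, and let $t_k=F$. Each $I_\rho$ has at most three generators, so $k\le6+3(m-1)+1\le127T^3$. By Lemma~\ref{lem:glue}(c), $F(A)$ and $f$ are integer polynomials in $a$ and $j$. Hence the moduli are polynomials of the required form.

By Proposition~\ref{prop:count}, \eqref{eq:main} holds when $Z(j)$ is the number of admissible tuples. For an order ideal $X_i$ of $P_i\cong Q_i\times H$, let $D_i=\{x\in Q_i:[x,0]\in X_i\}$. By Lemma~\ref{lem:data}(b), a tuple is admissible if and only if the marked elements of $D_1,\dots,D_T$ form a vertex cover of $G$. For a given order ideal $D_i$ of $Q_i$, the parts of $X_i$ over the two chains of $H$ can be chosen independently, in $\Omega(D_i,N)$ and $\Omega(D_i,2)$ ways. Therefore
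\[
Z(j)=\sum_{(D_1,\dots,D_T)}\ \prod_{i=1}^T\Omega(D_i,2\theta j-1)\,\Omega(D_i,2),
\]
where the sum is over the tuples of order ideals $D_i\subseteq Q_i$ whose marked elements form a vertex cover. The range of summation does not depend on $j$, so $Z$ is a polynomial of degree at most $T\theta=O(Ta^4)$.

Now put $j=0$. By \eqref{eq:rec}, a term vanishes unless every $D_i$ consists of minimal elements of $Q_i$, in which case it equals $\prod_i(-2)^{|D_i|}$. Each unmarked minimal element is unconstrained and contributes the factor $1-2=-1$. The marked elements contribute $\vc(G)$.
\end{proof}

\begin{rem}
Seven moduli already contain MacMahon's unsolved problem of counting solid partitions in a box. Indeed, the void poset of $\langle3,3p+1,3p+2\rangle$ is a chain with $p$ elements. If $z>F(\Gamma)$ is coprime to $q$, then Lemma~\ref{lem:glue}(a) and (c) show that $V(q\Gamma+z\N)$ is the product of $V(\Gamma)$ and a chain with $q$ elements. Three such steps give a semigroup with six generators whose void poset is any prescribed product of four chains, and Lemma~\ref{lem:void} applies.
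\end{rem}

\section{Complexity of simultaneous cores}\label{sec:complexity}

In this section, we show that one frame is enough to encode every function in $\SP_1$, and then we prove the theorems of Section~\ref{sec:intro}.

\subsection{Block graphs and Turing machines}\label{sec:machines}

A \emph{block formula} consists of finitely many vectors $X=(X(0),X(1),\dots)$ of Boolean variables, each of finite positive length, and finitely many rules. A \emph{rule} of length $\ell\ge1$ is a family of clauses
\[
Y_1(x+\delta_1)\vee\dots\vee Y_q(x+\delta_q)\qquad(0\le x<\ell),
\]
where each $Y_i$ is one of the vectors or its negation and all indices are in range. The \emph{shape} of the formula is what remains when we forget the lengths and the shifts $\delta_i$. The formula is \emph{simple} if no vector occurs twice in a rule. The next lemma is the Cook--Levin construction \cite{AB}, with the tableau written in one line.

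\begin{lem}\label{lem:machine}
There is a shape with the following property. For every $g\in\SP_1$ and $n\ge1$, there is a simple block formula of this shape with exactly $g(n)$ satisfying assignments. For fixed $g$, its lengths and shifts are integer polynomials in $n$.
\end{lem}

\begin{proof}
Fix a universal nondeterministic machine with one tape, infinite to the right. On the input $1^\eta01^n$, it simulates the $\eta$th machine on $1^n$ with polynomial overhead, and it has one computation for each computation of that machine (compare \cite{Valiant,BVGS}). We let it idle in a unique way after it accepts or rejects. Given $g$, choose an index $\eta\ge2$ of a machine for $g$. Choose an integer polynomial $z=z(n)\ge\eta+n+3$ such that all computations on $1^\eta01^n$ halt in fewer than $z-2$ steps.

We record a computation by $z$ rows of length $z$, one for each time step. A row consists of a separator $\diamond$ followed by the first $z-1$ cells of the tape, where the scanned cell is replaced by the instruction to be executed next. An instruction includes the current state and the scanned symbol. Concatenating the rows gives a word $\omega_0\omega_1\cdots\omega_{z^2-1}$ over a fixed alphabet. The accepting computations correspond bijectively to the words with the following properties.
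\begin{enumerate}
\item[i)] The prefix $\omega_0\cdots\omega_z$ consists of seven intervals: $\diamond$, an instruction for the initial state scanning $1$, $1^{\eta-1}$, $0$, $1^n$, blanks, and $\diamond$.
\item[ii)] For $0\le x<z^2-z-1$, the quadruple $(\omega_x,\omega_{x+1},\omega_{x+2},\omega_{x+z+1})$ belongs to a fixed list, which describes how a cell may change in one step and keeps $\diamond$ unchanged.
\item[iii)] No instruction of the rejecting state occurs.
\end{enumerate}
Take one vector of length $z^2$ for each letter, indicating its positions. The requirement that each position has exactly one letter is a fixed collection of rules. So are i), ii), and iii), since each of them forbids finitely many patterns along an interval. Finally, replace every occurrence of a vector $X$ in a rule by a new copy $X'$, and add the rules $\neg X(x)\vee X'(x)$ and $X(x)\vee\neg X'(x)$. This makes the formula simple and preserves the number of satisfying assignments.
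\end{proof}

The cancellation in the following proof is adapted from the proof by Roune and S\'aenz-de-Cabez\'on \cite{RS} that Euler characteristics of simplicial complexes are $\SP$-hard.

\begin{lem}\label{lem:cover}
For a simple block formula with $\nu$ satisfying assignments, there is a block graph $G$ with $2d$ vertices such that $\vc(G)=\pm2^d\nu$. Its frame depends only on the shape of the formula. The numbers $d$, $r_i$, and $\kappa_e$ are integer polynomials of degree at most one in the lengths and shifts.
\end{lem}

\begin{proof}
For each vector $X$, introduce three vectors $X^+$, $X^-$, and $X^0$ of the same length. Replace $X$ and $\neg X$ in the rules by $X^+$ and $X^-$, respectively, and add the rules
\[
X^+(x)\vee X^-(x),\qquad X^+(x)\vee X^0(x),\qquad X^-(x)\vee X^0(x).
\]
The new formula has no negations. Let $G_0$ be the incidence graph between its variables and its clauses. In a rule of length $\ell$, give the clause with parameter $x$ the index $\ell-1-x$. This index and that of the variable $Y(x+\delta)$ have the constant sum $\ell-1+\delta$. Since the formula is simple, $G_0$ is a block graph whose frame is the incidence graph between vectors and rules.

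Consider $\Sigma:=\sum_S(-1)^{|S|}$ over the vertex covers $S$ of $G_0$, and call a variable false if it lies in $S$. A clause containing a true variable must lie in $S$ and contributes the factor $-1$. Any other clause is unconstrained and contributes $1-1=0$. Hence $\pm\Sigma$ counts the satisfying assignments of the new formula, with a factor $-1$ for each false variable. If some $X^+(x)$ and $X^-(x)$ are both true, then $X^0(x)$ is unconstrained, and these assignments cancel. In the remaining ones, $X^-(x)$ is the negation of $X^+(x)$ and $X^0(x)$ is true. They all have the same sign, so $\Sigma=\pm\nu$.

Let $d$ be the number of vertices of $G_0$, and form $G$ by attaching a new leaf to each of them. In the frame, this attaches to each vertex $i$ a leaf $i'$ with $r_{i'}=\kappa_{\{i,i'\}}=r_i$. In $\vc(G)$, a vertex of $G_0$ and its leaf contribute $(-2)(1-2)=2$ if the vertex is in the cover, and $-2$ otherwise. Thus $\vc(G)=(-2)^d\,\Sigma$.
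\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:machine} and~\ref{lem:cover} give block graphs $G_n$ with $\vc(G_n)=\pm2^{d(n)}g(n)$. Their frame is independent of $g$ and $n$, and their parameters are integer polynomials in $n$. Apply Theorem~\ref{thm:graph} with $a=2z(n)^2$.
\end{proof}

\subsection{Ordinary and self-conjugate cores}\label{sec:counts}

\begin{proof}[Proof of Theorem~\ref{thm:hard} for $\co$ and $\sco$]
By repeating a modulus, we may use any $k$ at least as large as in Theorem~\ref{thm:main}. Given $g$ and $n$, two values of $\sco$ or of $\co$ determine the non-negative integer $Z_n(j)$ for any $j\ge1$. We do this for $j=1,\dots,T\theta+1$, where all moduli are $n^{O(1)}$. Interpolation gives $Z_n(0)$, and hence $g(n)$.

Conversely, the Frobenius number of $\langle t_1,\dots,t_k\rangle$ is less than $t^2$, so a machine can guess a beta-set and check it in time $t^{O(1)}$. For fixed $k$, we can encode the moduli by one integer that is $t^{O(1)}$. Then $\co$, $\sco$, and the sum of the sizes of all cores lie in $\SP_1$. Thus $\SP_1\subseteq\FP$ implies that $\co$, $\sco$, and $\av$ can be computed in time $t^{O(1)}$.
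\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncond}]
By the time hierarchy theorem \cite{AB}, there is a function $g$ with values in $\{0,1\}$ that can be computed from the binary expansion of $n$ in time $O(n^2)$ but not in time $O(n)$. Clearly $g\in\SP_1$. Apply Theorem~\ref{thm:main}, and let $j$ be the least power of $p$ greater than the degree bound $T\theta$. The polynomial $Z_n(x)$ takes integer values at the positive integers, so it is an integer combination of the polynomials $\binom{x}{i}$ with $0\le i<j$. Since $p$ divides $\binom{j}{i}$ for $0<i<j$, we have
\[
Z_n(j)\equiv Z_n(0)=\pm2^{d(n)}g(n)\pmod p.
\]
Thus either difference in \eqref{eq:main} is divisible by $p$ if and only if $g(n)=0$. The moduli can be computed in time $(\log n)^{O(1)}$. For large $n$, they are at most $n^C$, where $C$ does not depend on $p$. An algorithm as in the statement with $\varepsilon=1/C$ would therefore compute $g(n)$ in time $O(n)$, a contradiction.
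\end{proof}

\begin{cor}
If $k$ is part of the input and the moduli are given in unary, then computing $\co$ or $\sco$ is $\SP$-complete under polynomial-time Turing reductions.
\end{cor}

\begin{proof}
Both functions are in $\SP$ as above. A formula in conjunctive normal form, with no variable repeated in a clause, is a simple block formula with all lengths $1$. Apply Lemma~\ref{lem:cover} and Theorem~\ref{thm:graph} with $a=2$. Here $T$ is linear in the size of the formula, and the moduli are explicit numbers of order $T^3j$. Interpolation in $j$ gives the number of satisfying assignments, which is $\SP$-complete \cite{Valiant}.
\end{proof}

\subsection{Average size}\label{sec:average}

A quotient of two hard functions might be easy, so the average size needs a further argument. We keep the data of Section~\ref{sec:Gamma} fixed and let the parameter $R$ in \eqref{eq:Gamma} vary. Let $\mu(R)$ be the average size of a $\Gamma$-core, and let $\mu'(R)$ be that of a $\Gamma$-core with no hook of length $F$.

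\begin{lem}\label{lem:average}
There are constants $C$ and $\gamma\ne0$, depending only on the frame, with the following property. On the multiples $R$ of $m$ with $R\ge CM$, the function $\mu-\mu'$ is a quotient of two polynomials of degree at most $2m$, and
\[
\lim_{R\to\infty}R^{m-3}\bigl(\mu(R)-\mu'(R)\bigr)=\frac{\gamma Z^2}{\co(\Lambda)^m}.
\]
\end{lem}

\begin{proof}
Implied constants depend only on the frame. Call $E\subseteq\Z$ \emph{balanced} if $E\setminus\N$ and $\N\setminus E$ are finite and have the same size. For a partition $\la$, let $E$ be the balanced translate of $E(\la)$. Write $\{y:\rho+my\in E\}=x_\rho+E_\rho$, where $E_\rho$ is the balanced set of a partition $\la^{(\rho)}$. By Garvan, Kim, and Stanton \cite{GKS}, this is a bijection between partitions and pairs consisting of an $m$-tuple of partitions and a vector $x\in\Z^m$ with sum $0$, and
\begin{equation}\label{eq:size}
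|\la|=\sum_{\rho=0}^{m-1}\Bigl(\frac m2x_\rho^2+\rho x_\rho+m|\la^{(\rho)}|\Bigr).
\end{equation}

The partition $\la$ is a $\Gamma$-core if and only if every $\la^{(\rho)}$ is a $\Lambda$-core and
\[
x_\rho-x_{\rho+\tau}+R\lev(\tau)\in J_{\rho,\tau}:=\bigl\{y:y+\lfloor(\rho+\tau)/m\rfloor+E_\rho+I_\tau\subseteq E_{\rho+\tau}\bigr\}
\]
for all $\rho$ and all $\tau\ne0$, where subscripts are read modulo $m$. Fix one of the $\co(\Lambda)^m$ choices of the partitions $\la^{(\rho)}$. Each $E_\rho$ agrees with $\N$ outside $[-M,M]$, so each $J_{\rho,\tau}$ agrees with $\N$ outside an interval $[-O(M),O(M)]$. Its indicator function is therefore a linear combination, with coefficient sum $1$, of indicator functions of half-lines with endpoints $O(M)$. Hence the number of $\Gamma$-cores and their total size are linear combinations, with coefficient sum $\co(\Lambda)^m$, of sums of $1$ and of \eqref{eq:size}, respectively, over the lattice points of polytopes
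\begin{equation}\label{eq:polytope}
\Bigl\{x\in\mathbb{R}^m:\ \sum_\rho x_\rho=0,\quad x_{\rho+\tau}-x_\rho\le R\lev(\tau)+b_{\rho,\tau}\ \text{ for all $\rho$ and $\tau\ne0$}\Bigr\}.
\end{equation}
Here the coefficients and the integers $b_{\rho,\tau}=O(M)$ do not depend on $R$.

A point of the hyperplane at which $m-1$ independent inequalities are tight has the form $Ru+u'$, where $mu\in\Z^m$ and $u'=O(M)$. For $R\ge CM$ with $C$ large, whether such a point satisfies a given inequality strictly, with equality, or not at all does not depend on $R$. So, as $R$ runs over these multiples of $m$, the tangent cones at the vertices of \eqref{eq:polytope} only move by lattice translations. Brion's theorem \cite{Brion} says that $\sum_xe^{\langle\xi,x\rangle}$, taken over the lattice points of a rational polytope, is the sum of the meromorphic functions given by the same series for these cones. In our case it has the form $\sum_ue^{R\langle\xi,u\rangle}g_u(\xi)$ with $g_u$ independent of $R$. Expanding at $\xi=0$ along generic lines, we see that all our sums are polynomials in $R$.

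Let $K$ be the polytope \eqref{eq:polytope} for $R=1$ and all $b_{\rho,\tau}=0$. Let $\operatorname{vol}(K)$ be its volume relative to the lattice and let $\alpha$ be the mean of $\sum_\rho x_\rho^2$ on $K$. By Riemann sums, the number of $\Gamma$-cores and their total size have the leading terms
\[
\co(\Lambda)^m\operatorname{vol}(K)R^{m-1}\qquad\text{and}\qquad\frac{m\alpha}{2}\co(\Lambda)^m\operatorname{vol}(K)R^{m+1}.
\]

Now consider one of the $Z^2$ cores with a hook of length $F$. By the proof of Proposition~\ref{prop:count}, it has $E(\la)=\bigcup_\rho\pi_\rho(E'_\rho)$ with sets $E'_\rho$ independent of $R$. The mean level is $3$, so its vector $x$ is a constant vector plus $R$ times a cyclic shift of $(\lev(\rho)-3)_\rho$. By \eqref{eq:size}, its size is a quadratic polynomial in $R$ with leading coefficient $m\alpha'/2$, where
\[
\alpha':=\sum_\rho(\lev(\rho)-3)^2\le18+T(T+1).
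\]
Subtracting these cores shows that $\mu'$, like $\mu$, is a quotient of polynomials of degrees $m+1$ and $m-1$ with the leading terms above. If $\mu''$ denotes the average size of the subtracted cores, then $\mu-\mu'=Z^2(\mu''-\mu')/\co(\Gamma)$. This gives the limit with $\gamma=m(\alpha'-\alpha)/(2\operatorname{vol}(K))$.

It remains to show that $\alpha\ne\alpha'$. Since $\lev(\tau)\ge2$ for $\tau\ne0$, the polytope $K$ contains the orthogonal projection of the cube $[-1,1]^m$ to the hyperplane. So its Euclidean volume is at least $2^{m-1}\sqrt m\ge2^{m-1}$. A Gaussian has the largest entropy among densities with a given second moment, and hence $(m-1)\log2\le\frac{m-1}{2}\log\frac{2\pi e\alpha}{m-1}$. Thus $\alpha>(m-1)/5$, which exceeds $\alpha'$ because $m=42T^3$ and $T\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard} for $\av$]
Only the hardness remains to be proved. Given $g$ and $n$, let $G$ and $\widetilde G$ be the block graphs of Section~\ref{sec:machines} for $g$ and for the constant function $1$. They have the same frame. Choose one value $a=n^{O(1)}$ that is large enough for both. Then, for each $j$, they also have the same semigroup $\Lambda$. Let $Z$ and $\widetilde Z$ be their polynomials from Theorem~\ref{thm:graph}.

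The numbers $\mu(R)$ and $\mu'(R)$ are values of $\av$ at no more than $k$ moduli. For fixed $j$, we recover the rational function $\mu-\mu'$ from its values at $4m+1$ points $R=O(M)$, and hence we find the limit in Lemma~\ref{lem:average}. Dividing the limits for $G$ and $\widetilde G$, we obtain $Z(j)^2/\widetilde Z(j)^2$. Here $\widetilde Z(j)>0$, since the tuple $(P_1,\dots,P_T)$ is always admissible. This quotient is a rational function of $j$ whose numerator and denominator have degree at most $2T\theta$. We recover it from its values at $j=1,\dots,4T\theta+1$ by solving a linear system. Its value at $j=0$ is $g(n)^2$ times a known power of $4$. All moduli that occur are $n^{O(1)}$, and the whole computation takes time $n^{O(1)}$.
\end{proof}

\end{document}
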